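# Cutoffs of the Shortest Path and the Breakthrough Time Between Two Sites on a Percolation Cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tails of the distribution of the shortest path between two wells in planar percolation. On the basis of simulations, Andrade *et al.* described this distribution as a power law times three cutoff functions. For site percolation on the triangular lattice we prove upper and lower bounds of this type, which match up to constants in the prefactor and the exponentials. They are uniform in the well distance (up to the correlation length), in the size and aspect ratio of the system, and in the occupation probability on both sides of the threshold. The exponent of the finite-size cutoff is $\psi=2/(2-d_{\min})\approx2.30$, in place of the fitted value $4.0\pm0.5$. In a rectangle this cutoff is set by the area, and the shorter side contributes a separate, purely exponential factor. For bond percolation on the square lattice we also find the off-critical cutoff of the minimal traveling time. Above the threshold it is exponential in $\sqrt t$, and not in $t$ as had been proposed.

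## I. INTRODUCTION

Percolation is the simplest model of a reservoir in which permeable and impermeable rock are mixed at random. When fluid is injected at one well and extracted at another, the first quantities of interest are the length of the shortest permeable path between the wells and the time at which the injected fluid first arrives. The risk of an unusually early or late arrival is governed by the tails of their distributions.

Dokholyan *et al.* [1] and Andrade *et al.* [2] proposed an *Ansatz* for the density of the shortest path length $\ell$ between connected wells at distance $r$, in a system of size $L$ with correlation length $\xi$:

$$P'(\ell|r)\sim\frac1{r^{d_{\min}}}\Big(\frac{\ell}{r^{d_{\min}}}\Big)^{-g'}\exp\Big[-a\Big(\frac{\ell}{r^{d_{\min}}}\Big)^{-\phi}-b\Big(\frac{\ell}{L^{d_{\min}}}\Big)^{\psi}-c\,\frac{\ell}{\xi^{d_{\min}}}\Big].\tag{1}$$

Reference [2] reports $\psi=4.0\pm0.5$ in two dimensions, with no theoretical value. It also proposes that $L$ is the shorter side when the system is a rectangle, and that the same form describes the minimal traveling time.

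Parts of Eq. (1) have been explained. Scaling arguments give $\phi=1/(d_{\min}-1)$ [1,3] and $g'=1+5/(4d_{\min})$ [4]. Damron, Hanson and Sosoe [5] proved the related four-arm law for the radius needed to connect two neighbors. The lower cutoff is known rigorously in high dimensions [6], and exponential bounds are known at fixed $p>p_c$, without their dependence on $\xi$ [7].

The strongest planar result is due to Đanković, Markering, Miller and Yuan [8]. They proved that at $p_c$ the shortest-path metric on the triangular lattice has a scaling limit, that $d_{\min}$ exists, and that distances obey superpolynomial tail bounds. A near-critical analogue is stated as an expectation in Ref. [9].

The aim of this paper is to obtain the sharp form of every factor in Eq. (1) in the plane, taking Ref. [8] as an input. The closest model for our finite-size result is the theorem of Kiss [10] on the mass of the largest critical cluster, whose tail exponent is $2/(2-d_f)$.

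Section II treats the shortest path. Section III treats the minimal traveling time. Section IV summarizes the results and says what remains open.

## II. SHORTEST PATH

### A. Basic definitions and known results

We consider site percolation on the triangular lattice, where $p_c=1/2$. We take $1/4\le p\le3/4$ and set $\xi=|p-1/2|^{-4/3}$. Squares, rectangles and the maximum norm $|z|$ refer to lattice coordinates, and $S(z,u)$ is the set of sites within distance $u$ of $z$. "Diameter" always refers to this norm.

The length $|\gamma|$ of a path is its number of sites. We write $D_R(x,y)$ for the least length of an open path from $x$ to $y$ inside $R$. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants.

The system $\Lambda$ is a rectangle of $L_x\times L_y$ sites centered on the well $A=(0,0)$. The other well is $B=(r,0)$. We put

$$L=\sqrt{L_xL_y},\qquad L_<=\min(L_x,L_y),\qquad D=D_\Lambda(A,B),\qquad P'=P(\,\cdot\mid D<\infty).$$

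Besides the FKG and BK–Reimer inequalities, we use four known facts.

**(F1)** [11,12] Up to any fixed multiple of $\xi$, the Russo–Seymour–Welsh (RSW) bounds hold for both colors. At these scales arm probabilities are quasi-multiplicative and comparable to their critical values, and arms can be separated and extended at a bounded cost. The minority color (open if $p<1/2$, closed if $p>1/2$) joins a square of side $n$ to distance $n$ with probability at most $Ce^{-cn/\xi}$.

There are two standard consequences. The number of clusters of diameter at least $n/20$ in a square of side $n\le\xi$ has a uniformly exponential tail. Also, $P(D<\infty)\asymp\pi_1(r)^2$ for $r\le\min(\xi,L_</8)$, where $\pi_1$ is the critical one-arm probability.

**(F2)** At $p=1/2$, one arm crosses an annulus of radii $u<n$ with probability $(u/n)^{5/48+o(1)}$ [13]. Four alternating arms do so with probability $\asymp(u/n)^{5/4}$ [14]. The latter estimate makes our $\xi$ comparable to the usual correlation length.

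**(F3)** [15, Lemma 8.4] Couple the parameters $p$ and $1/2$ monotonically, obtaining configurations $\omega^-\le\omega^+$. For $u\le\xi$, the probability that *some* configuration between $\omega^-$ and $\omega^+$ has four alternating arms from a given site to distance $u$ is at most $Cu^{-5/4}$.

**(F4)** [8] There are $\alpha>0$ and a continuous function $q$, with $q(1)=1$, such that

$$\Big(\frac nu\Big)^{1+\alpha}\le\frac{q(n)}{q(u)}\le\Big(\frac nu\Big)^{2-\alpha}\quad(1\le u\le n),\qquad\lim_{n\to\infty}\frac{q(\lambda n)}{q(n)}=\lambda^{d_{\min}},\tag{2}$$

and the following holds. In a square $T$ of side $n$, let $X$ be the largest $D_T(x,y)$ within an open cluster of diameter at least $n/20$. Let $Y^*$ be the smallest $D_T(x,y)$ with $|x-y|\ge n/20$. Then $X/q(n)$ and $q(n)/Y^*$ are tight at $p=1/2$.

The Appendix extracts (F4) from the statements in Ref. [8]. The function $q(n)$ is the precise version of $n^{d_{\min}}$. Rigorously $1<d_{\min}\le4/3$ [8,16], and numerically $d_{\min}\approx1.1308$ [17].

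### B. Distribution of the shortest path

To a path length $\ell$ we associate three Euclidean lengths $\rho,s_1,s_2$, defined by

$$q(\rho)=\ell,\qquad\frac r{s_1}\,q(s_1)=\ell,\qquad\Big(\frac L{s_2}\Big)^2q(s_2)=\ell .$$

By Eq. (2) they are unique for $r\le\ell\le L^2$. Thus $\ell$ is the typical length of a shortest path of span $\rho$, of one that follows a straight tube of width $s_1$ between the wells, and of one that follows a corridor of width $s_2$ filling the system. Set

$$I_1=\frac r{s_1},\qquad I=\Big(\frac L{s_2}\Big)^2+\frac{\ell}{q(\xi)}+\frac{\ell}{q(L_<)},\tag{3}$$

where the middle term vanishes at $p=1/2$.

**Theorem 1.** *There are constants $r_0,c,C$ such that the following holds for all $p,r,L_x,L_y$ with $r_0\le r\le\min(\xi,L_</8)$. For $Cr\le\ell\le q(r)$,*

$$c\,e^{-CI_1}\le P'(D\le\ell)\le C\,e^{-cI_1}.\tag{4}$$

*For $q(r)\le\ell\le cL^2$,*

$$c\Big(\frac r\rho\Big)^{5/4}e^{-CI}\le P'(D>\ell)\le C\Big(\frac r\rho\Big)^{5/4}e^{-cI}.\tag{5}$$

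*For a sufficiently large constant $k$, the same bounds hold for the logarithmic bins $P'(\ell/k<D\le\ell)$ and $P'(\ell<D\le k\ell)$, respectively.*

To compare with Eq. (1), let $r\to\infty$ with $\ell/q(r)$ and $L/r$ fixed. Equation (2) gives

$$\Big(\frac r\rho\Big)^{5/4}\simeq\Big(\frac{\ell}{q(r)}\Big)^{1-g'},\qquad I_1\simeq\Big(\frac{\ell}{q(r)}\Big)^{-\phi},\qquad\Big(\frac L{s_2}\Big)^2\simeq\Big(\frac{\ell}{q(L)}\Big)^{\psi},$$

with

$$g'=1+\frac5{4d_{\min}},\qquad\phi=\frac1{d_{\min}-1},\qquad\psi=\frac2{2-d_{\min}}.\tag{6}$$

The rigorous bounds on $d_{\min}$ alone imply $2<\psi\le3$.

The proof has two parts. Section II C shows that a square of side $n\lesssim\xi$ contributes a length of order $q(n)$, with strong tail bounds. Section II D adds up these contributions.

### C. Shortest path inside a block

A *$u$-block* is a cell of the partition of the lattice into $u\times u$ squares. Blocks sharing a side or a corner are adjacent. At most $C^k$ connected families of $k$ blocks contain a given block. We write $N_u(\gamma)$ for the number of $u$-blocks met by $\gamma$.

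Suppose that each variable $W_Q\ge0$ depends only on sites within distance $5u$ of the block $Q$. These variables split into a bounded number $\kappa$ of classes, each consisting of independent variables. For any family $\mathcal A$, Hölder's inequality gives

$$E\exp\Big(\sum_{Q\in\mathcal A}\frac{W_Q}{\kappa a}\Big)\le\prod_{Q\in\mathcal A}\big(Ee^{W_Q/a}\big)^{1/\kappa}.\tag{7}$$

In particular, if $Ee^{W_Q/a}\le2$ for all $Q$, then

$$P\Big(\sum_{Q\in\mathcal A}W_Q>y\Big)\le2^{|\mathcal A|}e^{-y/(\kappa a)}.\tag{8}$$

#### 1. Behavior at criticality

For a connected open set $\mathcal C$, let $\Delta(\mathcal C)=\max_{x,y\in\mathcal C}D_{\mathcal C}(x,y)$. For a square $T$ of side $n$, define:

- $Z(T)$, the sum of $\Delta(\mathcal C)$ over the open clusters of $T$ with diameter at least $n/5$;
- $Y(T)$, the smallest $D_T(x,y)$ with $|x-y|\ge n/5$.

We write $Z_n,Y_n$ when only the side matters.

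Let $R$ be a rectangle with both sides at least $5u$. For each $u$-block $Q$ meeting $R$, fix a square $\hat Q\subset R$ of side $5u$ that contains all sites of $R$ within distance $2u$ of $Q$.

**Lemma 1.** *Let an open path join $x$ to $y$ in $R$. Suppose that each of its sites either belongs to a set $F$ or lies within distance $u$ of a $u$-block from a family $\mathcal F$. The sizes $u$ may vary, provided the cluster of $x$ in $R$ has diameter at least $2u$ for each of them. Then*

$$D_R(x,y)\le|F|+\sum_{Q\in\mathcal F}Z(\hat Q).$$

*Moreover, for a square $T$ of side $n\ge10u$, summing over the $u$-blocks meeting $T$ gives*

$$Z(T)\le\sum_QZ(\hat Q).\tag{9}$$

*Proof.* A site $z$ of the path within distance $u$ of $Q$ is joined to distance $u$ inside $S(z,u)\cap R\subset\hat Q$. Its cluster in $\hat Q$ is therefore counted in $Z(\hat Q)$.

Take a shortest path from $x$ to $y$ in the union of these clusters and the open sites of $F$. It has at most $\Delta(\mathcal C)$ sites in each cluster $\mathcal C$, since otherwise it could be shortened between its first and last visits. This proves the first bound. Equation (9) follows because each cluster of $\hat Q$ lies in only one cluster of $T$. ∎

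Let $\delta>0$ be a small constant, determined in the next two proofs, and let $K\ge1$. We call the scale $n$ *regular* if

$$P\big(Z_n>Kq(n)\big)\le\delta\qquad\text{and}\qquad P\big(Y_n<q(n)/K\big)\le\delta .$$

By (F1) and (F4), all scales are regular at $p=1/2$ once $K$ is large. The next two lemmas hold for any $p$, and $\delta$ does not depend on $K$. We use the sub-Gaussian norm $\|Z\|=\inf\{a:Ee^{Z^2/a^2}\le2\}$.

**Lemma 2.** *If all scales up to $n$ are regular, then $\|Z_n\|\le m\,q(n)$, where $m$ depends only on $K$.*

*Proof.* Let $n\ge M\ge10$ and $u=\lfloor n/M\rfloor$. Equation (9) bounds $Z_n$ by a sum of $O(M^2)$ copies of $Z_{5u}$. A sum of $k$ independent centered copies has norm at most $C\sqrt k\,\|Z_{5u}\|$. Hence

$$\|Z_n\|\le CM^2EZ_{5u}+CM\|Z_{5u}\|.$$

Regularity and the Cauchy–Schwarz inequality give $EZ_{5u}\le Kq(5u)+C\delta^{1/2}\|Z_{5u}\|$. With $m_n=\|Z_n\|/q(n)$, Eq. (2) now yields

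$$m_n\le CKM^{1-\alpha}+C\big(M^{1-\alpha}\delta^{1/2}+M^{-\alpha}\big)m_{5u}.$$

Choose $M$ and then $\delta$ so that the coefficient of $m_{5u}$ is at most $1/2$. Since $Z_n\le M^2$ for $n<M$, induction completes the proof. ∎

**Lemma 3.** *Let the scale $5u$ be regular and let $j\ge10$. With probability at least $1-e^{-j}$, every self-avoiding open path $\gamma$ that starts in a given $u$-block and has $N_u(\gamma)\ge j$ satisfies*

$$|\gamma|\ge\frac{q(u)\,N_u(\gamma)}{50K}.$$

*Proof.* Call a block fast if its concentric square of side $5u$ has $Y<q(5u)/K$. Suppose that $\gamma$ meets $k\ge10$ blocks. In the concentric square of each of them, $\gamma$ has a piece whose ends are at distance $u$.

Select, by a fixed rule, at least $k/25$ of these blocks with disjoint concentric squares. The stated bound holds unless more than half of them are fast, which has probability at most $2^k\delta^{k/50}$. For small $\delta$, the sum over connected families is at most $\sum_{k\ge j}(2C\delta^{1/50})^k\le e^{-j}$. ∎

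#### 2. Off-critical behavior

The variable $Z_n$ is not monotone in the configuration, and a change of $p$ alters many sites on a shortest path. We control the total length of the resulting detours by a coarse-graining argument of the kind used for greedy lattice animals [18].

**Lemma 4.** *There are constants $K$ and $\eta>0$ such that, for every $p$, all scales $n\le\eta\xi$ are regular.*

*Proof.* Let $T$ have side $n\le\xi$. Choose $K_0\ge1$ such that, with probability at least $1-\delta/2$:

- the critical configuration has $X\le K_0q(n)$ and $Y^*\ge q(n)/K_0$;
- the configuration at $p$ has at most $K_0$ open clusters of diameter at least $n/5$.

Put $K=5K_0^2$. We shall choose $M$ large and then $\eta$ small.

Use the coupling in (F3), and call a site a *defect* if $\omega^-$ and $\omega^+$ differ there. If $n\le2M$, then $T$ contains a defect with probability at most $4M^2\eta^{3/4}$, so $n$ is regular. For $n>2M$ we argue by induction. Lemmas 2 and 3 then apply to both configurations at smaller scales. Let $u_0$ be the power of two in $(n/M,2n/M]$.

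*Step 1: defects that matter are rare.* For a power of two $u\ge2$, call $v\in T$ *$u$-important* if, in some configuration between $\omega^-$ and $\omega^+$, two distinct open clusters of $(S(v,u)\cap T)\setminus\{v\}$ join neighbors of $v$ to distance $u$. Every site is declared $1$-important. Importance of $v$ is independent of whether $v$ is a defect.

Let $u\le n/4$ and $b=\min(u,1+\operatorname{dist}(v,\partial T))$. Importance forces four alternating arms up to distance $b-1$. From $b$ to $u$ it forces three disjoint arms: two open in $\omega^+$, and one between them closed in $\omega^-$. By (F1)–(F3), Reimer's inequality and $5/48>1/10$, its probability is at most $Cb^{-5/4}(b/u)^{3/10}$. The sum of this bound over a block of side $2u$ is at most $Cu^{3/4}$.

Call a $u$-block *marked* if it contains a $u/2$-important defect. Defects have density $\xi^{-3/4}$, so

$$P(Q\text{ is marked})\le C(u/\xi)^{3/4}.\tag{10}$$

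Except with probability $CM^2\eta^{3/4}$, no defect is $u_0$-important, and we assume this from now on. For a defect $v$, let $u_v\le u_0$ be the least power of two for which $v$ is not $u_v$-important. The $u_v$-block of $v$ is then marked. For a self-avoiding $\omega^+$-open path $\gamma$ in $T$, put

$$U(\gamma)=\gamma\cup\bigcup_{\text{defects }v\in\gamma}\big(S(v,u_v)\cap T\big).$$

*Step 2: detours stay in $U(\gamma)$.* Let $x,y$ be the ends of $\gamma$. Let $\omega^0$ be obtained from $\omega^-$ by opening some sites of $\gamma$. Suppose that $x$ and $y$ lie in $\omega^0$-open clusters of $T$ of diameter at least $2u_0$. We claim that an $\omega^0$-open path joins them inside $U(\gamma)$.

If not, open the remaining defects of $\gamma$ one at a time, and let $v$ be the one that first creates such a connection. Just before it is opened, the clusters of $x$ and $y$ in $U(\gamma)$ are distinct and both touch $v$.

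Each of them reaches distance $u_v$ from $v$. Otherwise all its neighbors in $T$ would lie in $U(\gamma)$, and it would be a whole cluster of $T$ with diameter below $2u_0$. Hence $v$ is $u_v$-important, a contradiction.

*Step 3: detours are short.* Fix a power of two $2\le u\le u_0$, and let $w$ be the power of two with $w\le u(n/u)^{1/8}<2w$. For a $w$-block $Q'$, let $W_{Q'}$ be the sum of $Z^-(\hat Q)$ over the marked $u$-blocks $Q\subset Q'$. Superscripts indicate the configuration.

Take $a=Cm\,q(u)$. By Lemma 2, Eq. (10) and Cauchy–Schwarz,

$$E\exp\big(\mathbf 1_{Q\text{ marked}}\,Z^-(\hat Q)/a\big)\le1+C(u/\xi)^{3/8}.$$

Equation (7) then gives

$$Ee^{W_{Q'}/(\kappa a)}\le\exp\big[C(n/u)^{1/4}(u/\xi)^{3/8}\big]\le e^{C\eta^{1/4}}\le2 .$$

Put $j=\lceil n/w\rceil$. Apply Eq. (8) to all connected families of at least $j$ blocks of side $w$ that meet $T$, and apply Lemma 3 to $\omega^+$. Except with probability $Cj^2e^{-j}$, every $\gamma$ satisfies

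$$\sum_{Q'\cap\gamma\ne\emptyset}W_{Q'}\le Ca\,\big(j+N_w(\gamma)\big)\le Cm\,q(u)\Big(\frac nw+\frac{K|\gamma|}{q(w)}\Big)\le CmK\Big(\frac un\Big)^{1/8}\big(q(n)+|\gamma|\big).$$

The last step uses Eq. (2). When we sum over $u\le u_0$, the coefficients add up to at most $CmKM^{-1/8}$. Since $j\ge(n/u)^{7/8}$, the total exceptional probability also tends to zero as $M\to\infty$.

For large $M$, Lemma 1 therefore gives the following. If an $\omega^-$-open path inside $U(\gamma)$ joins $x'$ to $y'$, and its cluster in $T$ has diameter at least $2u_0$, then

$$D_T^-(x',y')\le2|\gamma|+\frac{q(n)}{2K_0}.\tag{11}$$

*Step 4: $p<1/2$.* Here $\omega^+$ is critical, so $Y^-\ge Y^*\ge q(n)/K_0$. Let $x,y$ lie in one $\omega^-$-cluster of diameter at least $n/5$, and let $\gamma$ be a shortest $\omega^+$-open path between them. Step 2 with $\omega^0=\omega^-$ and Eq. (11) give $D_T^-(x,y)\le(2K_0+1)q(n)$. Thus $Z^-(T)\le Kq(n)$.

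*Step 5: $p>1/2$.* Here $\omega^-$ is critical. Let $\gamma$ be $\omega^+$-open, with ends satisfying $|x-y|\ge n/10$. Let $\gamma_x$ be its initial piece up to distance $2u_0$ from $x$, and define $\gamma_y$ likewise. Obtain $\omega^0$ from $\omega^-$ by opening these two pieces.

Step 2 gives an $\omega^0$-open path from $x$ to $y$ in $U(\gamma)$. Between its last visit to $\gamma_x$ and its next visit to $\gamma_y$, this path is $\omega^-$-open. The ends $x',y'$ of that portion satisfy $|x'-y'|\ge n/20$. Comparing Eq. (11) with the bound on $Y^*$ gives $|\gamma|\ge q(n)/(4K_0)$. Hence $Y^+\ge q(n)/K$.

Now let $\mathcal C$ be an $\omega^+$-cluster of diameter at least $n/5$. The same construction joins each $x\in\mathcal C$, inside $S(x,2u_0+1)$, to a site $x'$ in an $\omega^-$-cluster of diameter at least $n/20$. By Lemma 1, $D_T^+(x,x')\le Z^+(\hat Q)$, where $Q$ is the $4u_0$-block of $x$. By Lemma 2, all these block variables are at most $q(n)$, except with probability $CM^2e^{-cM^2/m^2}$.

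Step 2 with $\omega^0=\omega^-$ shows that all the sites $x'$ obtained from $\mathcal C$ lie in one $\omega^-$-cluster. Therefore $\Delta(\mathcal C)\le(K_0+2)q(n)$, and $Z^+(T)\le Kq(n)$.

For large $M$ and then small $\eta$, the exceptional probabilities in Steps 1, 3 and 5 add up to less than $\delta/2$. So $n$ is regular. ∎

Lemmas 2 and 4, together with Eq. (9), give

$$\|Z_n\|\le Cq(n)\quad\text{for all }n\text{ up to any fixed multiple of }\xi.\tag{12}$$

### D. Derivation of the cutoffs

#### 1. Neighborhood of the wells

Let $\mathcal H_s$ be the following event. Each well has an open arm to distance $\min(s,r/4)$, and, if $s>4r$, four alternating arms cross $2r\le|z|\le s$. For $s\lesssim\xi$,

$$P(\mathcal H_s)\asymp h(s):=\pi_1\big(\min(r,s)\big)^2\min(1,r/s)^{5/4}.$$

Suppose that $s\le L_</5$ and $D<\infty$. Then $\mathcal H_s$ can fail only if $s>4r$ and the wells are connected inside $S(A,s)$.

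**Lemma 5.** *Let $s\le L_</5$ be at most a fixed multiple of $\xi$. For any family $\mathcal A$ of $s$-blocks and any $y>0$,*

$$P\big(\mathcal H_s,\ A\leftrightarrow B\text{ in }\Lambda\cap\textstyle\bigcup\mathcal A,\ D>y\,q(s)\big)\le C\,h(s)\,2^{|\mathcal A|}e^{-cy}.\tag{13}$$

*Proof.* Let $\sigma(z)$ be the distance from $z$ to the nearer well. Call an $s$-block *outer* if it contains a site of $\Lambda$ with $\sigma>10s$. To each site with $10\le\sigma(z)\le10s$, assign its $u$-block, where $u$ is the power of two with $10u\le\sigma(z)<20u$. There are boundedly many such *inner* blocks of each size. By Lemma 1, on the event in Eq. (13),

$$D\le C+\sum_{\text{inner}}Z(\hat Q)+\sum_{\text{outer }Q\in\mathcal A}Z(\hat Q).$$

The outer sum is independent of $\mathcal H_s$ and is controlled by Eqs. (8) and (12).

For an inner $u$-block, $\hat Q$ lies in the region $5u\le\sigma\le25u$. Dropping the arm requirements on this bounded range of scales enlarges $\mathcal H_s$ to an event independent of $\hat Q$. By quasi-multiplicativity, that event has probability at most $Ch(s)$.

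Hence $\|Z(\hat Q)\|\le Cq(u)$ also holds conditionally on $\mathcal H_s$. Summing the geometric series in $u$, the inner sum has conditional norm at most $Cq(s)$. This proves Eq. (13). ∎

#### 2. Lower cutoff

For the upper bound in Eq. (4), take $u=\lceil Ms_1\rceil$ with $M$ large. We may assume that $I_1$ exceeds a large constant, so that the scale $5u$ is regular.

A path from $A$ to $B$ contains a crossing of the annulus $r/4<|z|\le r/2$, which meets at least $r/(5u)$ blocks. By Lemma 3, except with probability $C(r/u)^2e^{-r/(5u)}$, all such crossings have length at least

$$c\,(r/u)\,q(u)\ge cM^\alpha\ell>\ell .$$

The existence of a shorter crossing is independent of the two arms from the wells to distance $r/4$. Thus $P(D\le\ell)\le C\pi_1(r)^2e^{-cI_1}$.

For the lower bound, take $s=\lfloor s_1/M\rfloor$, which is large when $\ell\ge Cr$. Let $\mathcal A$ consist of the $O(r/s)$ blocks within distance $2s$ of the segment $AB$. By RSW and FKG, the wells are connected inside this tube with probability at least $h(s)e^{-Cr/s}$.

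Apply Lemma 5 with $y=C'r/s$ and $C'$ large. At least half of this probability comes from configurations with $D\le C'(r/s)q(s)\le C'M^{-\alpha}\ell$, which is at most $\ell$ for large $M$. Since $h(s)\ge\pi_1(r)^2$, Eq. (4) follows.

#### 3. Upper cutoffs: upper bound

Call an $s$-block *bad* if the minority color joins it to distance $s$. By (F1), fix $K_1$ so large that a block of side $\lfloor K_1\xi\rfloor$ is bad with very small probability. With $M$ large, set

$$s=\big\lfloor\min(\rho,\ Ms_2,\ L_</5,\ K_1\xi)\big\rfloor,\qquad y=\ell/q(s)\asymp1+I .$$

We first show that

$$P(\mathcal H_s,\ \ell<D<\infty)\le Ch(s)e^{-cy}.\tag{14}$$

There are four regimes, according to which length attains the minimum.

(i) *The length $\rho$.* Then $y\le C$, and Eq. (14) is immediate.

(ii) *The length $Ms_2$.* Let $\mathcal A$ contain all blocks meeting $\Lambda$. Then $|\mathcal A|\le C(L/s)^2$, while $y\ge cM^\alpha(L/s)^2$ by Eq. (2). For large $M$, Lemma 5 gives Eq. (14).

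(iii) *The length $L_</5$.* Cut $\Lambda$ into squares of side $L_<\le5K_1\xi$, one of them centered on $A$. Each noncentral square contains a closed crossing between the long sides of $\Lambda$ with probability at least $c$. These events are independent of each other and of $\mathcal H_s$.

So, except with conditional probability $2e^{-ck}$, the cluster of $A$ stays in the $2k+1$ central squares. Apply Lemma 5 to the $O(k+1)$ blocks covering them, with $k=\lfloor\theta y\rfloor$ and $\theta$ small.

(iv) *The length $K_1\xi$.* This is a planar version of the argument in Ref. [7]. For $p<1/2$, let $\mathcal K$ be the open cluster of $A$ in $\Lambda$. For $p>1/2$, let $\mathcal K$ be the segment $AB$ together with the closed clusters of $\Lambda$ that meet it. Let $U$ consist of $\mathcal K$ and its neighbors in $\Lambda$.

If $D<\infty$, the wells are connected inside $U$. For $p<1/2$ this is clear. For $p>1/2$, suppose otherwise, and take a minimal set separating the wells whose sites are closed or outside $U$. This set is connected, because $\Lambda$ is triangulated. It meets the segment at a closed site of $\mathcal K$. Any of its sites adjacent to a closed site of $\mathcal K$ lies in $U$, and so is closed and in $\mathcal K$. The whole separating set is then closed, contradicting $D<\infty$.

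The blocks meeting $\mathcal K$ form a connected family, and all its outer blocks are bad. Badness of outer blocks is independent of $\mathcal H_s$. By the counting used in Lemma 3, the family has more than $k$ blocks with conditional probability at most $Ce^{-k}$. Otherwise $U$ lies in one of at most $C^k$ families of at most $9k$ blocks. Summing Eq. (13) over these, with $k=\lfloor\theta y\rfloor$, proves Eq. (14).

It remains to treat the case in which $D<\infty$ but $\mathcal H_s$ fails. Put $s^{(k)}=\lfloor2^{-k}s\rfloor$, and take the first $k\ge1$ for which $\mathcal H_{s^{(k)}}$ holds. The wells are then connected inside $S(A,s^{(k-1)})$, which is covered by boundedly many $s^{(k)}$-blocks. By Lemma 5, the total contribution is at most

$$Ch(s)\sum_{k\ge1}2^{5k/4}e^{-c2^ky}\le Ch(s)e^{-cy}.$$

Finally, (F2) and Eq. (2) give $h(s)\le C(\rho/s)^{5/4}h(\rho)\le Cy^{5/4}h(\rho)$. We absorb the power of $y$ into the exponential and divide by $P(D<\infty)$. This is the upper bound in Eq. (5).

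#### 4. Upper cutoffs: lower bound

We force the path into a long corridor. For constants $M\gg M_1\gg1$, put

$$s=\big\lfloor\min(\rho,s_2,L_<,\xi)/M\big\rfloor,\qquad N=M_1\ell/q(s)\asymp1+I .$$

The assumptions $r\ge r_0$ and $\ell\le cL^2$ make $s$ large. By Eq. (2),

$$M_1\max(1,r/s)\le N\le M_1M^{-\alpha}(L/s)^2 .$$

There is therefore room for a serpentine polygonal curve $\Gamma$ of length between $Ns$ and $2Ns$ that leaves $A$ to the left and reaches $B$ from the right. We take its sides parallel to the axes, at least $30s$ long and at least $30s$ from $\partial\Lambda$. Nonadjacent sides are at least $30s$ apart, except possibly the first and the last.

We require an open path from $A$ to $B$ within distance $s$ of $\Gamma$, together with the following closed walls.

- If $r\ge10s$, we require a closed circuit surrounding $\Gamma$ at distance between $2s$ and $3s$ from it. The open and closed requirements use disjoint sets of sites.
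- If $r<10s$, we complete $\Gamma$ to a polygon by adding the segment $AB$. We require closed circuits on both sides of this polygon, at distance between $2s$ and $3s$. We also require a closed path in $S(A,20s)$ that joins the two circuits and passes between the wells. Near the wells this amounts to two single arms up to scale $r$, followed by four alternating arms with prescribed landing regions up to scale $s$.

In both cases the rest of the construction uses $O(N)$ crossings at scale $s$. By (F1) and the generalized FKG inequality [11,12], the resulting event $G$ satisfies

$$P(G)\ge h(s)e^{-C_1N},$$

where $C_1$ does not depend on $M$ or $M_1$. Also $G\subset\mathcal H_s$, and on $G$ every open path between the wells traverses the whole corridor.

Let $u=\lfloor s/M_2\rfloor$, with $M_2$ large enough that $5u$ is regular. A crossing of the middle third of the corridor meets at least $cNM_2$ blocks of side $u$. By Lemma 3, the probability that some such crossing is open and shorter than $c'NM_2\,q(u)$ is at most $CNM_2^2e^{-cNM_2}$.

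This last event is independent of $\mathcal H_s$. For large $M_2$, its intersection with $G$ thus has probability at most $P(G)/2$. On the rest of $G$,

$$D\ge c(M_2)\,Nq(s)=c(M_2)M_1\ell>\ell,$$

provided we choose $M_2$, $M_1$ and $M$ in that order. Since $h(s)\ge h(\rho)$, the lower bound in Eq. (5) follows.

For the bins, note that the upper bounds were proved for all $r\le\ell\le q(r)$ and all $q(r)\le\ell\le L^2$, and that a finite $D$ always lies in $[r,L^2]$. Equation (2) gives

$$I_1(\ell/k)\ge kI_1(\ell)\ge k,\qquad I(k\ell)\ge kI(\ell),\qquad\rho(k\ell)\ge k^{1/2}\rho(\ell).$$

For large $k$, each bin therefore carries at least half of the corresponding tail. This completes the proof of Theorem 1. ∎

### E. Rectangular boundary conditions

Take $p=p_c$, and let $L_>$ be the longer side. Equation (3) shows that two regimes follow the power law.

(a) For $q(L_<)\le\ell\le(L_>/L_<)\,q(L_<)$, we have $I\asymp\ell/q(L_<)$. Only the shorter side matters, which accounts for the data collapse in Ref. [2]. The decay is, however, a simple exponential. It is not obtained by substituting $L_<$ for $L$ in Eq. (1).

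(b) For larger $\ell$, the path must fold inside the strip. The cutoff then has exponent $\psi$, and its scale is set by the area $L_xL_y$.

In the same way, the finite-size factor does not become irrelevant when $\xi<L_<$. It overtakes the off-critical factor at $\ell=(L/\xi)^2q(\xi)$.

## III. MINIMAL TRAVELING TIME

### A. The model

We now use the model of Refs. [2,19], bond percolation on the square lattice. This section is independent of Sec. II, and its constants may depend on $p$.

The system is a square of side $L$ centered on $A$, and $B=(r,0)$. Open bonds have unit conductance, and a unit flux passes from $A$ to $B$. Let $V$ be the pressure, and let $i_e$ be the absolute pressure difference across an open bond $e$. A tracer moves with the flow and crosses $e$ in time $1/i_e$. The least total time from $A$ to $B$ is $t_{\min}$. As before, $P'$ denotes conditioning on connection of the wells.

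The flow has no cycles, so it decomposes into paths. That is, there is a probability measure $\mu$ on tracer paths from $A$ to $B$ with $\mu(e\in\gamma)=i_e$. The mean time spent in any bond is at most one. Hence, for every set $F$ of bonds,

$$t_{\min}\;\mu(\gamma\subset F)\le|F|.\tag{15}$$

### B. Off-critical behavior

Reference [2] fits a simple exponential cutoff for $t_{\min}$ on both sides of $p_c=1/2$. This form is correct on one side only.

**Theorem 2.** *Fix $p\in(0,1)$ with $p\ne1/2$. There are $c,C>0$ such that, for all $r\ge1$ and $Cr^2\le t\le cL^2$,*

$$e^{-Ct^{\pi_{\rm tm}}}\le P'(t_{\min}>t)\le e^{-ct^{\pi_{\rm tm}}},\qquad\pi_{\rm tm}=\begin{cases}1,&p<1/2,\\ 1/2,&p>1/2.\end{cases}\tag{16}$$

The wells are connected with probability at least $p^r$, so the conditioning can be absorbed into the constants.

#### 1. Below the threshold

By Eq. (15), $t_{\min}$ is at most the number of bonds in the cluster of $A$, which has an exponential tail [20]. Conversely, open a self-avoiding path from $A$ to $B$ with more than $t$ and at most $2t$ bonds, and close all other bonds touching it. This has probability at least $e^{-Ct}$ and gives $t_{\min}>t$.

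#### 2. Above the threshold

We use one standard fact [20, Theorem 2.45 and Sec. 11.3]. For $p>1/2$, a rectangle with sides of order $n$ has at least $cn$ bond-disjoint open crossings in the long direction, except with probability $Ce^{-cn}$. We also need a deterministic bound on the pressure.

**Lemma 6.** *Let $F$ be a set of sites in the cluster of the wells. Let $\Sigma_1,\dots,\Sigma_k$ be connected open subgraphs, each meeting every open path from $F$ to a well. Suppose that together they use at most $b$ bonds, none more than seven times. Then the oscillation of $V$ on $F$ is at most $49b/k^2$.*

*Proof.* Let $J=[\min_FV,\max_FV]$, and let $\tilde V$ be $V$ truncated to $J$. Since $\tilde V$ is monotone along tracer paths,

$$\sum_e|\nabla\tilde V(e)|^2\le\sum_ei_e|\nabla\tilde V(e)|=E_\mu\sum_{e\in\gamma}|\nabla\tilde V(e)|\le|J| .$$

By the maximum principle, $J\subset[\min_{\Sigma_j}V,\max_{\Sigma_j}V]$ for each $j$. So the total variation of $\tilde V$ on each $\Sigma_j$ is at least $|J|$. Summing over $j$ and using Cauchy–Schwarz gives $k|J|\le7(b|J|)^{1/2}$. ∎

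*Upper bound.* We show that half of the flow stays near the wells, using Widman's hole-filling device [21]. Let $\mathcal E(m)$ be the sum of $i_e^2$ over bonds not contained in $S(A,m)$. Let $\theta(m)$ be the $\mu$-probability that the tracer leaves $S(A,m)$.

Call $m\ge r$ *good* if the annulus $m<|z|\le2m$ contains $cm$ open circuits around $A$ that use no bond more than twice. Combining crossings of four rectangles shows that $m$ is good except with probability $Ce^{-cm}$.

Let $m$ be good, put $\mathcal D=\mathcal E(m)-\mathcal E(2m)$, and let $\Omega$ be the oscillation of $V$ on the part of the cluster with $|z|\ge2m$. Lemma 6 gives $\Omega\le C$.

By Cauchy–Schwarz, the sum of $i_e$ over the annulus is at most $Cm\mathcal D^{1/2}$. By the maximum principle, each circuit contributes at least $\Omega$ to this sum. Also, each tracer path leaving $S(A,2m)$ uses at least $m$ bonds of the annulus. Therefore

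$$\Omega\le C\mathcal D^{1/2},\qquad\theta(2m)\le C\mathcal D^{1/2}.$$

Along one tracer path, the pressure drops on bonds not contained in $S(A,2m)$ add up to at most $\Omega$. Averaging over $\mu$ gives $\mathcal E(2m)\le\Omega\,\theta(2m)$. It follows that

$$\mathcal E(2m)\le C,\qquad\mathcal E(2m)\le\frac C{1+C}\,\mathcal E(m).$$

Hence there is a constant $k$ such that $\theta(2^{k+1}n)\le1/2$ whenever $n,2n,\dots,2^kn$ are all good. Equation (15) then gives $t_{\min}\le C_2n^2$. Taking $n=\lfloor(t/C_2)^{1/2}\rfloor$ proves the upper bound in Eq. (16).

*Lower bound.* We place a wall of length of order $n\ge r$ between the wells. Close the bonds from $(0,y)$ to $(1,y)$ for $|y|\le7n$. Open a fixed path of length $O(n)$ from $A$ around this wall to $B$.

In the half-plane $x\le0$, consider seven rectangles: three forming the half-ring $n\le|z|\le2n$, three forming the half-ring $5n\le|z|\le6n$, and $[-6n,-n]\times[-n,n]$. Require $cn$ bond-disjoint long crossings of each. By FKG and independence from the wall, all these conditions hold together with probability at least $e^{-Cn}$.

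Let $F$ be the part of the wells' cluster with $x\le0$ and $3n\le|z|\le4n$. One crossing from each rectangle forms a connected set that separates $F$ from both wells. By Lemma 6, the oscillation of $V$ on $F$ is at most a constant $C_3$.

Every tracer path must go around the wall, so it contains $n$ consecutive bonds in $F$. The Cauchy–Schwarz bound on advection times, familiar in groundwater flow [22], shows that the time spent on them is

$$\sum_e\frac1{i_e}\ge\frac{n^2}{\sum_ei_e}\ge\frac{n^2}{C_3}.$$

Taking $n=\lceil2(C_3t)^{1/2}\rceil$ completes the proof of Theorem 2. ∎

## IV. CONCLUSIONS

On the triangular lattice, the distribution of the shortest path between two wells has the product form of Refs. [1,2], on logarithmic bins and up to constants in the prefactor and the exponentials. The predicted values of $g'$ and $\phi$ are correct, as is the off-critical scale $\xi^{d_{\min}}$ on both sides of $p_c$.

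Three features of the *Ansatz* must be changed (Table I). The finite-size exponent is $2/(2-d_{\min})$. An elongated system has two finite-size cutoffs. Above $p_c$, late breakthrough is far more likely than an exponential law predicts, because a wall of length $n$ delays the tracer by a time of order $n^2$.

Several questions remain open. We have not shown that the amplitudes $a,b,c$ in Eq. (1) exist as limits. The comparison of Theorem 1 with square-lattice simulations relies on universality. We have not treated three dimensions, or the minimal traveling time at $p_c$.

The corridor picture suggests, without proof, that $\psi=d/(d-d_x)$ for a quantity of fractal dimension $d_x$ in $d$ dimensions. With the values of $d_{\rm tm}$ in Ref. [2], this gives $2.99$ and $1.94$ for the minimal traveling time in $d=2$ and $3$. The fitted values there are $3.0$ and $2.0$.

## APPENDIX: THE SCALE FUNCTION $q$

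Theorem 1.1 and Corollary 1.2 of Ref. [8] provide a sequence $q_n=n^{d_{\min}+o(1)}$ with the following property. Order the clusters of a critical $n\times n$ square by diameter. Divide graph distances by $q_n$ and positions by $n$. Then, for each $k$, the $k$th cluster converges in law, in the Gromov–Hausdorff–Prokhorov-function topology, to a compact metric space with a continuous map into the plane.

The number of clusters of diameter at least $n/20$ is tight, so it suffices to consider finitely many $k$. Compactness of the limits gives tightness of $X/q_n$. Uniform continuity of the limiting maps gives tightness of $q_n/Y^*$.

To obtain Eq. (2), let $n'\le n$ with $n'/n\to\lambda\in(0,1]$. Choose a continuous function $0\le\chi\le1$ of compact planar sets. Let it vanish unless the set lies in $[0.1,0.9]^2$ and has diameter at least $1/4$, and let it equal one on subsets of $[0.2,0.8]^2$ of diameter at least $1/3$. Consider the measure

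$$E\sum_{\mathcal C}\chi(\mathcal C/n')\,\mathbf 1\{\Delta(\mathcal C)\in\cdot\,\}.$$

The clusters counted do not touch the boundary. The measure is therefore the same whether it is computed in $[0,n')^2$ or in $[0,n)^2$.

By the convergence theorem and the exponential tail in (F1), its rescalings by $q_{n'}$ and by $q_n$ both converge to finite measures on $(0,\infty)$. The limits depend only on $\lambda$, and they are nonzero by RSW. Hence $q_{n'}/q_n$ has a finite positive limit, so $q_n$ is regularly varying. Its index must be $d_{\min}$.

By Karamata's representation [23], $q_n$ is asymptotic to a function whose logarithmic derivative tends to $d_{\min}\in(1,2)$. Changing that function on a bounded interval and multiplying it by a constant gives a function $q$ satisfying Eq. (2).

**Table I.** Results in two dimensions. Decimal values in the last column use $d_{\min}\approx1.1308$ [17].

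| Quantity | Ref. [2] | Proved here |
|---|---|---|
| $g'$ | $2.14\pm0.02$ (predicted $2.11$) | $1+5/(4d_{\min})\approx2.105$ |
| $\phi$ | $7.3\pm0.5$ (predicted $7.69$) | $1/(d_{\min}-1)\approx7.65$ |
| $\psi$ | $4.0\pm0.5$ (no prediction) | $2/(2-d_{\min})\approx2.30$ |
| Off-critical cutoff of $\ell$ | exponential (fitted) | exponential, rate $\asymp1/q(\xi)$ |
| Rectangle | $L=L_<$ | $L=\sqrt{L_xL_y}$, and an exponential factor of rate $\asymp1/q(L_<)$ |
| $\pi_{\rm tm}$ for $p<p_c$ | $1$ | $1$ |
| $\pi_{\rm tm}$ for $p>p_c$ | $1$ | $1/2$ |
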